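\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\br}{\mathbf r}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bv}{\mathbf v}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\dd}{\mathrm d}
\newcommand{\lang}{\langle\!\langle}
\newcommand{\rang}{\rangle\!\rangle}
\newcommand{\rin}{r_{\rm in}}
\newcommand{\ein}{e_{\rm in}}
\DeclareMathOperator{\diag}{diag}

\title[Heat flow in a forced unpinned chain: a short proof]{A short proof of the hydrodynamic limit for a periodically forced, unpinned thermostatted chain}
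\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An unpinned harmonic chain with random velocity flips is coupled to a Langevin bath at one end, and is driven at the other by a constant tension plus a small periodic force. Komorowski, Olla and Simon proved that its mean stretch and energy profiles converge, in the diffusive scaling, to the solution of a system of heat equations. We give a short, self-contained proof. One quadratic identity, applied to three pairs of matrices, replaces the resolution of the covariance matrix. A reduction to a bath at zero temperature replaces the entropy estimates, and removes the entropy hypothesis from the theorem. An example shows that the hypothesis on the initial stretch fluctuations cannot be removed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The work done on an elastic medium is partly stored in a macroscopic deformation and partly turned into heat. A chain of harmonic springs whose velocities change sign at random times is one of the few microscopic models in which both effects can be followed rigorously. The deformation is carried by the mean values of the stretches, and the heat by the fluctuations around the means.

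Let the flips have rate $\ga$. Put the left end of the chain in contact with a bath at temperature $T_-$, and apply at the right end a tension $\bar F$ together with a periodic force of size $n^{-1/2}$, where $n$ is the number of springs. It was shown in \cite{KOS} that on the diffusive scale the stretch $r(t,u)$ and the energy $e(t,u)$, $u\in[0,1]$, obey
\begin{gather}
\partial_t r=\frac1{2\ga}\partial_{uu}r,\qquad r(t,0)=0,\qquad r(t,1)=\bar F,\label{eq:r}\\
\partial_t e=\frac1{4\ga}\partial_{uu}\Big(e+\frac{r^2}2\Big),\quad e(t,0)=T_-,\quad \partial_ue(t,1)=\bar F\partial_ur(t,1)+4\ga\mathbb W^Q.\label{eq:e}
\end{gather}
The constant $\mathbb W^Q$, given in \eqref{eq:WQ}, is the power supplied by the periodic force. In terms of the temperature $T=e-r^2/2$, equation \eqref{eq:e} becomes
\begin{equation}\label{eq:T}
\partial_tT=\frac1{4\ga}\partial_{uu}T+\frac1{2\ga}(\partial_ur)^2,\qquad T(t,0)=T_-,\qquad \partial_uT(t,1)=4\ga\mathbb W^Q.
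\end{equation}

The main difficulty is local equilibrium: one has to show that kinetic and potential fluctuations carry the same energy, and that neighbouring stretches are uncorrelated. The proof in \cite{KOS} bounds the entropy production and solves the equation for the full covariance matrix in Fourier variables. From the solution it derives regularity of the kinetic energy profile, and then the limits of the covariances in the bulk and at the boundary.

Our purpose is to prove the same result without any of these steps. We use the following three observations.
\begin{enumerate}
\item Second moments evolve linearly, so it suffices to treat $T_-=0$. In that case the bath only absorbs energy, and the energy bound is immediate.
\item Let $Y$ be the centered momentum plus $2\ga$ times the centered displacement. Friction drops out of the equation for $Y$, and It\^o's formula gives a simple identity, \eqref{eq:key}, for any quadratic form in $Y$. A spectral projection in this identity shows that $Y$ stays small. A multiplication operator gives equipartition. A weighted discrete Laplacian gives the decorrelation of neighbouring stretches.
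\item Testing the energy against the Green function $\min(x,y)$ produces both boundary conditions, with no need for local equilibrium at the endpoints.
\end{enumerate}
The means are treated by subtracting an explicit periodic solution. Apart from It\^o's formula and Fourier series, we use only the classical solvability of the linear heat equation.

Hydrodynamic limits for harmonic chains with conservative noise were obtained on the torus in \cite{Ber,Sim,KOS18}, and with two baths and a constant tension in \cite{KOS21}. Periodic forcing of a pinned chain was studied in \cite{KLO1,KLO2}, and the result for the unpinned chain was announced in \cite{KLOS}. The recent paper \cite{KOS26} proves a law of large numbers for the pinned chain on the torus. These works rely on entropy methods, on Wigner distributions, or on the resolution of the covariance matrix.

Several ingredients below are borrowed. Fluctuation-dissipation relations for such chains go back at least to \cite{BO}, and \eqref{eq:FD} is a rearrangement of the one in \cite[Section 7]{KOS}. The diagonal case of \eqref{eq:key} is a variant of the virial argument of \cite[Section 9]{KOS}. The Fourier coefficients of $Y$, and the splitting into low and high modes used in Lemma \ref{lem:Y}, occur in \cite[Section 8]{KOS}. The computation of the work of $\bar F$ follows \cite[Section 5]{KOS}. The main new point is that \eqref{eq:key}, written for general matrices, gives by itself all the local equilibrium that is needed.

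Section \ref{sec:def} contains the model and the statements. Sections \ref{sec:av} and \ref{sec:work} deal with the means and the work. The reduction to $T_-=0$ is made in Section \ref{sec:bounds}. In Section \ref{sec:energy} we derive the energy equation from local equilibrium, which is proved in Section \ref{sec:le}. The Appendix lists the facts we need about the discrete sine and cosine bases.

\section{The dynamics and the results}\label{sec:def}

\subsection{The model}
A configuration is a vector $X=(\br,\bp)\in\R^n\times\R^{n+1}$ of stretches $r_1,\dots,r_n$ and momenta $p_0,\dots,p_n$. We set $r_0=r_{n+1}=0$ and
\[
\nabla^\star p_x=p_x-p_{x-1}\quad(1\le x\le n),\qquad \nabla r_x=r_{x+1}-r_x\quad(0\le x\le n).
\]
Thus $\nabla^{\mathsf T}=-\nabla^\star$ and $\|\nabla\|\le2$, where $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ the operator norm. The energy at site $x$ is $\cE_x=\frac12(p_x^2+r_x^2)$.

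We write $\tau$ for microscopic time and $t=\tau/n^2$ for macroscopic time. Fix $\ga>0$ and $T_-\ge0$. The dynamics is
\begin{equation}\label{eq:dyn}
\begin{aligned}
\dd r_x&=\nabla^\star p_x\,\dd\tau,&&1\le x\le n,\\
\dd p_x&=\big(\nabla r_x+\delta_{x,n}\cF_n(\tau)\big)\dd\tau-2p_x(\tau^-)\,\dd N_x(\ga\tau),&&1\le x\le n,\\
\dd p_0&=(r_1-2\ga p_0)\,\dd\tau+\sqrt{4\ga T_-}\,\dd w(\tau).
\end{aligned}
\end{equation}
The rate one Poisson processes $N_x$, the Wiener process $w$ and the initial configuration are independent. The force is real and has the form
\[
\cF_n(\tau)=\bar F+\frac1{\sqrt n}\sum_{\ell\ne0}\widehat\cF(\ell)e^{i\ell\om\tau},\qquad \om>0,\qquad\sum_{\ell\ne0}|\widehat\cF(\ell)|<\infty.
\]
We denote by $\cG$ the (time-dependent) generator. Compensating the Poisson processes turns \eqref{eq:dyn} into
\begin{equation}\label{eq:lin}
\dd X=(LX+\cF_n\bv)\,\dd\tau+(0,\dd M),\qquad L(\br,\bp)=(\nabla^\star\bp,\ \nabla\br-2\ga\bp).
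\end{equation}
Here $\bv$ is the unit vector with $\bv\cdot X=p_n$, and $M_0,\dots,M_n$ are orthogonal martingales with
\begin{equation}\label{eq:bracket}
\dd\langle M_0\rangle=4\ga T_-\,\dd\tau,\qquad \dd\langle M_x\rangle=4\ga p_x^2\,\dd\tau\quad(x\ge1).
\end{equation}
Since the equation is linear, first and second moments that are finite initially remain finite.

A bar denotes an expectation and a prime a fluctuation: $\bar X=\EE X$ and $X'=X-\bar X$. The mechanical and thermal energies are
\[
\cE_x^{\rm mech}=\tfrac12(\bar p_x^2+\bar r_x^2),\qquad \cE_x'=\tfrac12\big((p_x')^2+(r_x')^2\big),
\]
so that $\EE\cE_x=\cE_x^{\rm mech}+\EE\cE_x'$. For a function $\varphi$ on $[0,1]$ and an observable $f$ we put
\[
\varphi_x=\varphi\Big(\frac xn\Big),\qquad \xi_n(t,\varphi)=\frac1n\sum_{x=0}^n\varphi_x\,\EE\cE_x(n^2t),\qquad \lang f\rang_t=\int_0^t\EE f(n^2s)\,\dd s.
\]
Limits are taken as $n\to\infty$. The constants $c,C>0$ and those in $O(\cdot)$ are independent of $n$ and of the site. They may depend on the data and on the test function, and they are uniform for $t$ in bounded intervals.

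\subsection{Statement of the results}

\begin{assumption}[Initial averages]\label{ass:av}
We have $|\bar X(0)|^2\le Cn$, and there is $\rin\in C[0,1]$ such that $\frac1n\sum_x\varphi_x\bar r_x(0)\to\int_0^1\varphi\,\rin\,\dd u$ for all $\varphi\in C[0,1]$.
\end{assumption}

\subsubsection{Stretch and mechanical energy}
The solution of \eqref{eq:r} with initial value $\rin$ is
\begin{equation}\label{eq:series}
r(t,u)=\bar Fu+\sum_{j\ge1}c_j\,e^{-\pi^2j^2t/(2\ga)}\sqrt2\sin(\pi ju),
\end{equation}
where $c_j=\int_0^1(\rin(u)-\bar Fu)\sqrt2\sin(\pi ju)\,\dd u$.

\begin{theorem}[Stretch and mechanical energy]\label{th:r}
Under Assumption \ref{ass:av} we have $\sup_{\tau\ge0}|\bar X(\tau)|^2\le Cn$, and for every $t>0$
\begin{equation}\label{eq:L2}
\frac1n\sum_{x=0}^n\Big[\Big(\bar r_x(n^2t)-r\big(t,\tfrac xn\big)\Big)^2+\bar p_x^2(n^2t)\Big]\longrightarrow0.
\end{equation}
In particular, for $\varphi\in C[0,1]$,
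\[
\frac1n\sum_x\varphi_x\bar r_x(n^2t)\to\int_0^1\varphi\,r(t,\cdot)\,\dd u,\qquad
\frac1n\sum_x\varphi_x\cE^{\rm mech}_x(n^2t)\to\frac12\int_0^1\varphi\,r^2(t,\cdot)\,\dd u.
\]
\end{theorem}

\subsubsection{Work}
Let $W_n(t)=\frac1n\int_0^{n^2t}\cF_n(\tau)\bar p_n(\tau)\,\dd\tau$. With the principal branch of the square root, define
\begin{equation}\label{eq:WQ}
\mathbb W^Q=\sum_{\ell\ge1}|\widehat\cF(\ell)|^2\,\ell\om\ {\rm Re}\sqrt{\frac4{(\ell\om)^2-2i\ga\ell\om}-1}.
\end{equation}

\begin{theorem}[Work]\label{th:W}
Under Assumption \ref{ass:av} we have $|W_n(t)|\le C$, and for every $t\ge0$
\[
W_n(t)\longrightarrow W(t):=\frac{\bar F}{2\ga}\int_0^t\partial_ur(s,1)\,\dd s+\mathbb W^Qt.
\]
\end{theorem}

\subsubsection{Total and thermal energy}
Let $q_0'=0$ and $q_x'=\sum_{y=1}^xr_y'(0)$.

\begin{assumption}[Initial energy]\label{ass:en}
The initial second moments are finite, and there is $\ein\in C[0,1]$ such that $\xi_n(0,\varphi)\to\int_0^1\varphi\,\ein\,\dd u$ for all $\varphi\in C[0,1]$.
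\end{assumption}

\begin{assumption}[Initial stretch fluctuations]\label{ass:q}
$\EE|\bq'|^2=o(n^3)$.
\end{assumption}

\begin{definition}\label{def:weak}
A weakly continuous family $(e(t))_{t\ge0}$ of finite signed measures on $[0,1]$ is a \emph{weak solution} of \eqref{eq:e} with initial value $\ein$ if $e(0)=\ein\,\dd u$ and, writing $e(t,\varphi)=\int\varphi\,\dd e(t)$,
\begin{equation}\label{eq:weak}
\begin{split}
e(t,\varphi)-e(0,\varphi)={}&\frac1{4\ga}\int_0^t\Big[e(s,\varphi'')+\frac12\int_0^1\varphi''r^2(s,\cdot)\,\dd u\Big]\dd s\\
&+\frac{T_-t}{4\ga}\varphi'(0)+\varphi(1)W(t)
\end{split}
\end{equation}
for all $t\ge0$ and all $\varphi\in C^2[0,1]$ with $\varphi(0)=\varphi'(1)=0$.
\end{definition}

By \eqref{eq:series}, $(\partial_ur)^2$ is integrable on $(0,t)\times(0,1)$. Duhamel's formula therefore gives a solution $T\in C([0,\infty);L^1)$ of \eqref{eq:T} with $T(0,\cdot)=\ein-\rin^2/2$, smooth for $t>0$. Integration by parts shows that $e=T+r^2/2$ is a weak solution. The proof of the next theorem applies to any weak solution, so uniqueness is not needed as an input.

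\begin{theorem}[Total energy]\label{th:e}
Under Assumptions \ref{ass:av}, \ref{ass:en} and \ref{ass:q}, for every $t\ge0$ and $\varphi\in C[0,1]$,
\[
\frac1n\sum_{x=0}^n\varphi_x\,\EE\cE_x(n^2t)\longrightarrow\int_0^1\varphi(u)e(t,u)\,\dd u.
\]
\end{theorem}

\begin{theorem}[Thermal energy and equipartition]\label{th:T}
Under the same assumptions, for every $t>0$ and $\varphi\in C[0,1]$,
\begin{equation}\label{eq:thermal}
\frac1n\sum_{x=0}^n\varphi_x\,\EE\cE'_x(n^2t)\longrightarrow\int_0^1\varphi(u)T(t,u)\,\dd u.
\end{equation}
For every compactly supported continuous $\Phi$ on $[0,\infty)\times[0,1]$,
\begin{equation}\label{eq:equi}
\frac1n\sum_{x=0}^n\int_0^\infty\Phi\big(t,\tfrac xn\big)\,\EE\big[p_x^2-\cE_x'\big](n^2t)\,\dd t\longrightarrow0.
\end{equation}
\end{theorem}

\begin{remark}
These are the four theorems of \cite[Section 2.2]{KOS}, under weaker hypotheses. There the initial stretches converge in mean square, and the energy results also require an initial law with a $C^2$ density and relative entropy $O(n)$. The limit \eqref{eq:thermal} is stated there for $t=0$ as well. Given mean square convergence of the stretches, it holds at $t=0$ exactly when $|\bar\bp(0)|^2=o(n)$, as one sees from $\EE\cE_x'=\EE\cE_x-\cE_x^{\rm mech}$. This condition does not follow from the other hypotheses.
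\end{remark}

\begin{remark}
The introduction of \cite{KOS} asks whether Assumption \ref{ass:q} is needed. It cannot be omitted from Theorem \ref{th:e}, even under the entropy bound. Take $\cF_n=0$ and $T_->0$. Let $\mu_n^\pm$ be Gaussian, with covariance $T_-{\rm Id}$ and means $\bar r_x=\pm\sin(\pi x/n)$, $\bar p_x=0$. By Theorem \ref{th:e}, for both laws, and hence for $\frac12(\mu_n^++\mu_n^-)$, the energy converges to the solution of \eqref{eq:weak} with $r^2=e^{-\pi^2t/\ga}\sin^2(\pi u)$. The mixture has a smooth density and relative entropy $O(n)$ with respect to equilibrium. It satisfies Assumptions \ref{ass:av} and \ref{ass:en} with $\rin=0$. But the limit does not solve \eqref{eq:weak} with $r=0$: subtract the two identities for $\varphi=u^2/2-u$.
\end{remark}

\section{Evolution of the averages: proof of Theorem \ref{th:r}}\label{sec:av}

By \eqref{eq:lin}, the mean solves
\begin{equation}\label{eq:mean}
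\frac{\dd\bar X}{\dd\tau}=L\bar X+\cF_n\bv.
\end{equation}
Let $\phi_j,\psi_j,\ka_j$ be as in the Appendix. By \eqref{eq:modes}, $L$ acts on the plane spanned by $(\phi_j,0)$ and $(0,\psi_j)$, $1\le j\le n$, as the matrix $L_{\ka_j}$, where
\[
L_\ka=\begin{pmatrix}0&-\ka\\ \ka&-2\ga\end{pmatrix}.
\]
On the remaining vector $(0,\psi_0)$ it acts as $-2\ga$, which is the lower block of $L_0$.

\begin{lemma}\label{lem:mode}
Uniformly in $\ka\in[0,2]$, $\tau\ge0$ and real $\nu$ with $|\nu|\ge\om$,
\begin{equation}\label{eq:modebd}
\|e^{\tau L_\ka}\|\le Ce^{-c\ka^2\tau},\qquad \|(i\nu-L_\ka)^{-1}\|\le C.
\end{equation}
If $n\ka\to k<\infty$ and $t>0$, then $e^{n^2tL_\ka}\to\diag(e^{-k^2t/(2\ga)},0)$.
\end{lemma}

\begin{proof}
The form $\Lambda=(2\ga a-\ka b)^2+(1+\ka^2)a^2+b^2$ is comparable to $a^2+b^2$. Along $\dot a=-\ka b$, $\dot b=\ka a-2\ga b$ it satisfies $\dot\Lambda=-4\ga(\ka^2a^2+b^2)\le-c\ka^2\Lambda$. This gives the first bound. The second holds because $i\nu-L_\ka$ has entries $O(|\nu|)$ and determinant $\ka^2-\nu^2+2i\ga\nu$, whose modulus is at least $2\ga|\nu|$.

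As $\ka\to0$, the eigenvalues $-\ga\pm\sqrt{\ga^2-\ka^2}$ equal $-\ka^2/(2\ga)+O(\ka^4)$ and $-2\ga+O(\ka^2)$, and the spectral projections tend to those of $L_0=\diag(0,-2\ga)$. The last claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:r}]
Define $X^*$ and $X^{\rm per}$ by
\[
r_x^*=\frac{\bar Fx}{n+1},\quad p_x^*=\frac{\bar F}{2\ga(n+1)},\quad
X^{\rm per}(\tau)=\frac1{\sqrt n}\sum_{\ell\ne0}\widehat\cF(\ell)e^{i\ell\om\tau}(i\ell\om-L)^{-1}\bv.
\]
Then $LX^*+\bar F\bv=0$, and $|X^{\rm per}|\le C/\sqrt n$ by \eqref{eq:modebd}. The sum $X^*+X^{\rm per}$ solves \eqref{eq:mean}, so
\[
\bar X(\tau)=X^*+X^{\rm per}(\tau)+e^{\tau L}Z,\qquad Z=\bar X(0)-X^*-X^{\rm per}(0).
\]
Since $|Z|\le C\sqrt n$, we get $\sup_\tau|\bar X(\tau)|\le C\sqrt n$.

For fixed $j\ge1$ we have $n\ka_j\to\pi j$, and $\sqrt n\,\phi_j(x)-\sqrt2\sin(\pi jx/n)\to0$ uniformly in $x$. By Assumption \ref{ass:av}, the coordinate of $Z/\sqrt n$ along $(\phi_j,0)$ tends to $c_j$, while the one along $(0,\psi_j)$ stays bounded. By Lemma \ref{lem:mode}, the $j$th mode of $e^{n^2tL}Z/\sqrt n$ tends to $(c_je^{-\pi^2j^2t/(2\ga)},0)$. The mode $j=0$ tends to $0$. Since $\ka_j\ge j/n$, the modes $j>J$ have total norm at most $Ce^{-cJ^2t}$. As \eqref{eq:series} converges uniformly in $u$, letting $n\to\infty$ and then $J\to\infty$ proves \eqref{eq:L2}. The other two limits follow by the Cauchy--Schwarz inequality.
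\end{proof}

\section{The work functional: proof of Theorem \ref{th:W}}\label{sec:work}

We treat the two parts of the force separately. The bound $|W_n(t)|\le C$ can be read off \eqref{eq:Wmech} and \eqref{eq:Wth} below, since $|\bar X|\le C\sqrt n$.

\subsection{The constant part}
Summation by parts in \eqref{eq:mean} gives
\[
\frac{\dd}{\dd\tau}\sum_{x=0}^n\Big(x\bar r_x-\frac{\bar p_x}{2\ga}\Big)=(n+1)\bar p_n-\frac{\cF_n}{2\ga}.
\]
Therefore
\begin{equation}\label{eq:Wmech}
\frac1n\int_0^{n^2t}\bar p_n\,\dd\tau=\frac1{n(n+1)}\bigg\{\sum_{x=0}^n\Big[x\bar r_x-\frac{\bar p_x}{2\ga}\Big]_0^{n^2t}+\int_0^{n^2t}\frac{\cF_n}{2\ga}\,\dd\tau\bigg\}.
\end{equation}
By Assumption \ref{ass:av} and Theorem \ref{th:r}, the right side tends to
\[
\int_0^1u\big(r(t,u)-\rin(u)\big)\dd u+\frac{\bar Ft}{2\ga}=\frac1{2\ga}\int_0^t\partial_ur(s,1)\,\dd s.
\]
The last equality comes from multiplying \eqref{eq:r} by $u$ and integrating.

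\subsection{The oscillating part}
Let $\nu=\ell\om$ with $\ell\ne0$. Multiply \eqref{eq:mean} by $e^{-i\nu\tau}$ and integrate by parts:
\begin{align*}
(i\nu-L)\int_0^{n^2t}e^{-i\nu\tau}\bar X\,\dd\tau&=\bv\int_0^{n^2t}e^{-i\nu\tau}\cF_n\,\dd\tau-\big[e^{-i\nu\tau}\bar X\big]_0^{n^2t}\\
&=n^{3/2}t\,\widehat\cF(\ell)\,\bv+O(\sqrt n).
\end{align*}
The error is uniform in $\ell$, because $\cF_n$ is bounded and periodic. Put $R_n(\nu)=\bv\cdot(i\nu-L)^{-1}\bv$. By \eqref{eq:modebd}, $|R_n(\nu)|\le C$ and
\begin{equation}\label{eq:Wth}
\begin{split}
\frac1n\int_0^{n^2t}(\cF_n-\bar F)\bar p_n\,\dd\tau&=n^{-3/2}\sum_{\ell\ne0}\widehat\cF(-\ell)\int_0^{n^2t}e^{-i\ell\om\tau}\,\bv\cdot\bar X\,\dd\tau\\
&=t\sum_{\ell\ne0}|\widehat\cF(\ell)|^2R_n(\ell\om)+O(1/n).
\end{split}
\end{equation}
With $\lambda=-\nu^2+2i\ga\nu$, inverting the $2\times2$ blocks and using \eqref{eq:endpoint} gives a Riemann sum:
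\[
R_n(\nu)=\sum_{j=0}^n\frac{i\nu\,\psi_j(n)^2}{\lambda+\ka_j^2}\longrightarrow R(\nu):=i\nu I(\lambda),\qquad I(\lambda)=\int_0^1\frac{(1+\cos\pi u)\,\dd u}{\lambda+2-2\cos\pi u}.
\]
The formula $\int_0^1(a-2\cos\pi u)^{-1}\dd u=(a^2-4)^{-1/2}$, $a>2$, yields $(2I(\lambda)+1)^2=1+4/\lambda$ for $\lambda>0$. By analyticity this holds for all $\lambda\notin[-4,0]$, so
\[
\big(2R(\nu)+i\nu\big)^2=\nu^2\Big(\frac4{\nu^2-2i\ga\nu}-1\Big).
\]
Moreover ${\rm Re}\,R(\nu)>0$, since $i\nu/(\lambda+\ka^2)$ has real part $2\ga\nu^2/|\lambda+\ka^2|^2$. Hence for $\nu>0$
\[
R(\nu)+R(-\nu)=2\,{\rm Re}\,R(\nu)=\nu\,{\rm Re}\sqrt{\frac4{\nu^2-2i\ga\nu}-1}.
\]
By dominated convergence, \eqref{eq:Wth} tends to $\mathbb W^Qt$. This proves Theorem \ref{th:W}.\qed

\section{Energy bounds from a bath at zero temperature}\label{sec:bounds}

The limit \eqref{eq:thermal} follows from Theorems \ref{th:r} and \ref{th:e} by subtraction. It remains to prove Theorem \ref{th:e} and \eqref{eq:equi}.

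\begin{lemma}\label{lem:cold}
If Theorem \ref{th:e} and \eqref{eq:equi} hold for $T_-=0$, then they hold for all $T_->0$.
\end{lemma}

\begin{proof}
The mean $\bar X$ does not depend on $T_-$. By \eqref{eq:lin} and \eqref{eq:bracket}, the matrix $S=\EE[XX^{\mathsf T}]$ solves the linear equation
\[
\dot S=LS+SL^{\mathsf T}+\cF_n(\bv\bar X^{\mathsf T}+\bar X\bv^{\mathsf T})+4\ga\diag(0,\dots,0;\,T_-,\EE p_1^2,\dots,\EE p_n^2).
\]
When $\cF_n=0$, the constant matrix $T_-{\rm Id}$ is a solution. Consequently
\begin{equation}\label{eq:super}
S=S^{(1)}+T_-{\rm Id}-S^{(2)},
\end{equation}
where $S^{(1)}$ and $S^{(2)}$ belong to two chains with a bath at temperature $0$. The first has the given force and initial law. The second has no force, and starts from the centered Gaussian law with covariance $T_-{\rm Id}$. It satisfies the three assumptions, with $\rin=0$, $\ein=T_-$ and $\EE(q_x')^2=xT_-$.

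Let $e^{(2)}$ be a weak solution for the second chain. The constant $T_-$ satisfies \eqref{eq:weak} with $r=0$ and $W=0$, so $e^{(1)}=e-T_-+e^{(2)}$ is a weak solution for the first chain. Both assertions now follow from \eqref{eq:super}, since the matrix $T_-{\rm Id}$ contributes $T_-$ to each of $\EE\cE_x$, $\EE\cE'_x$ and $\EE p_x^2$ for $x\ge1$.
\end{proof}

\emph{From now on $T_-=0$, and Assumptions \ref{ass:av}, \ref{ass:en} and \ref{ass:q} are in force.} The local energy balance is
\begin{equation}\label{eq:local}
\cG\cE_x=p_xr_{x+1}-p_{x-1}r_x+\delta_{x,n}\cF_np_n\quad(x\ge1),\qquad \cG\cE_0=p_0r_1-2\ga p_0^2.
\end{equation}
Summing over $x$ and integrating in time, we get
\begin{equation}\label{eq:balance}
\xi_n(t,1)+2\ga n\lang p_0^2\rang_t=\xi_n(0,1)+W_n(t).
\end{equation}
The right side is bounded, by Assumption \ref{ass:en} and Theorem \ref{th:W}. Hence
\begin{equation}\label{eq:bounds}
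\EE|X'(n^2t)|^2\le\EE|X(n^2t)|^2\le Cn,\qquad \lang p_0^2\rang_t\le C/n.
\end{equation}

\section{The macroscopic energy equation}\label{sec:energy}

\subsection{Fluctuation-dissipation relation}
Let $U_x=p_x^2+r_xr_{x+1}$. In particular $U_0=p_0^2$ and $U_n=p_n^2$.

\begin{lemma}\label{lem:FD}
For $1\le y\le n$ and $\chi_y(u)=\min(u,y/n)$,
\begin{equation}\label{eq:green}
\xi_n(t,\chi_y)-\xi_n(0,\chi_y)=-\frac1{4\ga}\lang U_y\rang_t+\chi_y(1)W_n(t)+O\Big(\frac1n+\delta_{y,n}\sqrt n\Big).
\end{equation}
In particular, $\lang p_n^2\rang_t=O(\sqrt n)$.
\end{lemma}

\begin{proof}
For $0\le x<n$ we have
\begin{align*}
\cG(p_xr_{x+1})&=r_{x+1}\nabla r_x+p_x(p_{x+1}-p_x)-2\ga p_xr_{x+1},\\
\cG(p_{x+1}r_{x+1})&=r_{x+1}\nabla r_{x+1}+p_{x+1}(p_{x+1}-p_x)-2\ga p_{x+1}r_{x+1}+\delta_{x+1,n}\cF_nr_n,\\
\cG(\ga r_{x+1}^2)&=2\ga r_{x+1}(p_{x+1}-p_x).
\end{align*}
Adding these, with $V_x=r_{x+1}(p_x+p_{x+1}+\ga r_{x+1})$, gives
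\begin{equation}\label{eq:FD}
\cG V_x=U_{x+1}-U_x-4\ga p_xr_{x+1}+\delta_{x+1,n}\cF_nr_n.
\end{equation}
By \eqref{eq:local}, $\cG\sum_x\min(x,y)\cE_x=y\cF_np_n-\sum_{x<y}p_xr_{x+1}$. Therefore
\[
\cG\Big(\sum_{x=0}^n\min(x,y)\cE_x-\frac1{4\ga}\sum_{x=0}^{y-1}V_x\Big)=y\cF_np_n+\frac{U_0-U_y-\delta_{y,n}\cF_nr_n}{4\ga}.
\]
Take expectations, integrate over $[0,n^2t]$ and divide by $n^2$. By \eqref{eq:bounds}, the terms $V_x$ and $U_0$ contribute $O(1/n)$. Since $|\cF_n\bar r_n|\le C\sqrt n$, we obtain \eqref{eq:green}. For the last claim take $y=n$, and recall that $\xi_n$ and $W_n$ are bounded.
\end{proof}

\subsection{Limit of the energy functional}
The following result is proved in Section \ref{sec:le}. The test function need not vanish near the endpoints.

\begin{theorem}[Local equilibrium]\label{th:le}
For every Lipschitz function $g$ on $[0,1]$ and every $t\ge0$,
\begin{align}
\sum_{x=1}^ng_x\lang p_x^2-(r_x')^2\rang_t&=o(n),\label{eq:le1}\\
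\sum_{x=1}^ng_x\lang r_x'r_{x+1}'\rang_t&=o(n).\label{eq:le2}
\end{align}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:e}]
\textsc{Step 1: the approximate equation.} Let $\varphi$ be smooth, with $\varphi(0)=\varphi'(1)=0$, and put $g=\varphi''$. Then $\varphi(u)=-\int_0^1\min(u,v)g(v)\,\dd v$, so $-\frac1n\sum_{y=1}^ng_y\chi_y\to\varphi$ uniformly. Multiplying \eqref{eq:green} by $-g_y/n$ and summing over $y$ gives
\[
\xi_n(t,\varphi)-\xi_n(0,\varphi)=\frac1{4\ga n}\sum_{x=1}^ng_x\lang U_x\rang_t+\varphi(1)W(t)+o(1).
\]
Next, write
\[
\EE U_x=\EE\cE_x+\tfrac12\EE\big[p_x^2-(r_x')^2\big]+\EE[r_x'r_{x+1}']+\big(\bar r_x\bar r_{x+1}-\tfrac12\bar r_x^2\big).
\]
The two middle terms are negligible by Theorem \ref{th:le}. For the last term we use \eqref{eq:L2} and bounded convergence in time. The site $x=0$ can be added by \eqref{eq:bounds}. We find
\[
\frac1n\sum_{x=1}^ng_x\lang U_x\rang_t=\int_0^t\Big[\xi_n(s,g)+\frac12\int_0^1g\,r^2(s,\cdot)\,\dd u\Big]\dd s+o(1).
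\]
Let $d_n(t,\varphi)=\xi_n(t,\varphi)-e(t,\varphi)$, so that $|d_n(t,\varphi)|\le C\|\varphi\|_\infty$ and $d_n(0,\varphi)\to0$. Subtracting \eqref{eq:weak}, we obtain, for every $t\ge0$,
\begin{equation}\label{eq:dn}
d_n(t,\varphi)-\frac1{4\ga}\int_0^td_n(s,\varphi'')\,\dd s\longrightarrow0.
\end{equation}

\smallskip
\textsc{Step 2: test functions vanishing at $0$.} Take $\varphi(u)=\sin(ku)$ with $k\in\{\frac\pi2,\frac{3\pi}2,\dots\}$. By \eqref{eq:dn} and Fatou's lemma, the locally bounded function $D(t)=\limsup_n|d_n(t,\varphi)|$ satisfies $D(t)\le\frac{k^2}{4\ga}\int_0^tD$. Gronwall's inequality gives $D=0$. These sines span a dense subspace of $\{\varphi\in C[0,1]:\varphi(0)=0\}$, by Fej\'er's theorem after odd reflection at $0$ and even reflection at $1$. Hence $d_n(t,\varphi)\to0$ whenever $\varphi$ is continuous and $\varphi(0)=0$.

\smallskip
\textsc{Step 3: the total energy.} It remains to treat $\varphi=1$ for $t>0$. Step 2 and \eqref{eq:dn}, applied to $u^2/2-u$, show that $\int_0^td_n(s,1)\,\dd s\to0$ for all $t$. Put $h_n=\xi_n(\cdot,1)-W_n$ and $h=e(\cdot,1)-W$. By Theorem \ref{th:W}, $\int_0^th_n\to\int_0^th$ for all $t$. By \eqref{eq:balance}, $h_n$ is non-increasing, so for $0<\varepsilon<t$
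\[
\frac1\varepsilon\int_t^{t+\varepsilon}h_n\le h_n(t)\le\frac1\varepsilon\int_{t-\varepsilon}^th_n.
\]
Let $n\to\infty$ and then $\varepsilon\to0$. Since $h$ is continuous, $h_n(t)\to h(t)$, and so $d_n(t,1)\to0$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:equi}]
We have $\EE[p_x^2-\cE_x']=\frac12\EE[p_x^2-(r_x')^2]+\frac12\bar p_x^2$. For $\Phi(s,u)=1_{[0,t]}(s)g(u)$ with $g$ Lipschitz, the claim follows from \eqref{eq:le1}, Theorem \ref{th:r} and \eqref{eq:bounds}. On a bounded time interval, linear combinations of such functions approximate any continuous $\Phi$ uniformly. The error is controlled by \eqref{eq:bounds}.
\end{proof}

\section{Equipartition and local equilibrium: proof of Theorem \ref{th:le}}\label{sec:le}

\subsection{A quadratic identity}
Define the $\R^{n+1}$-valued process
\[
Y(\tau)=\bp'(\tau)+2\ga\Big(\bq'+\int_0^\tau\bp'(\sigma)\,\dd\sigma\Big).
\]
Subtracting \eqref{eq:mean} from \eqref{eq:lin}, and using $\nabla^\star\bq'=\br'(0)$, we get
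\begin{equation}\label{eq:Y}
\dd\br'=\nabla^\star\bp'\,\dd\tau,\qquad \dd Y=\nabla\br'\,\dd\tau+\dd M,\qquad \nabla^\star Y=\nabla^\star\bp'+2\ga\br'.
\end{equation}

\begin{lemma}\label{lem:key}
Let $A$ and $B$ be symmetric matrices acting on $\R^n$ and $\R^{n+1}$ respectively, and let $K=\nabla^\star B-A\nabla^\star$. Then
\begin{equation}\label{eq:key}
\frac{\dd}{\dd\tau}\EE\big[Y\cdot BY+\br'\cdot A\br'\big]=4\ga\Big(\sum_{x=1}^nB_{xx}\EE p_x^2-\EE[\br'\cdot A\br']\Big)-2\EE[\br'\cdot KY].
\end{equation}
\end{lemma}

\begin{proof}
By It\^o's formula, \eqref{eq:Y} and \eqref{eq:bracket} with $T_-=0$, the left side equals
\[
2\EE[Y\cdot B\nabla\br']+2\EE[\br'\cdot A\nabla^\star\bp']+4\ga\sum_{x=1}^nB_{xx}\EE p_x^2.
\]
Now use $Y\cdot B\nabla\br'=-\br'\cdot\nabla^\star BY=-\br'\cdot A(\nabla^\star\bp'+2\ga\br')-\br'\cdot KY$.
\end{proof}

\subsection{Propagation of Assumption \ref{ass:q}}

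\begin{lemma}\label{lem:Y}
We have $\EE|Y(n^2t)|^2\le C\big(\EE|\bq'|^2+n^{7/3}\big)=o(n^3)$.
\end{lemma}

\begin{proof}
Let $J=\lfloor n^{1/3}\rfloor$. Let $A$ and $B$ be the orthogonal projections onto the spans of $\phi_1,\dots,\phi_J$ and of $\psi_0,\dots,\psi_J$. By \eqref{eq:modes}, $K=0$. Also $B_{xx}=\sum_{j\le J}\psi_j(x)^2\le CJ/n$. By \eqref{eq:bounds}, the right side of \eqref{eq:key} is at most $CJ$, and hence
\[
\EE|BY(n^2t)|^2\le\EE|Y(0)|^2+\EE|\br'(0)|^2+CJn^2\le C\big(\EE|\bq'|^2+Jn^2\big).
\]
For the other modes, $\ka_j\ge j/n$ and \eqref{eq:Y} give
\[
\EE|Y-BY|^2\le\frac{n^2}{J^2}\,\EE|\nabla^\star\bp'+2\ga\br'|^2\le\frac{Cn^3}{J^2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:le}}
Suppose that $\|A\|+\|B\|\le C$ and $\|K\|\le C/n$. Integrate \eqref{eq:key} over $[0,n^2t]$ and divide by $n^2$. By Lemma \ref{lem:Y} and \eqref{eq:bounds}, the left side becomes $o(n)$. The term containing $K$ is at most $Cn^{-1}\cdot n^{1/2}\cdot o(n^{3/2})=o(n)$, by the Cauchy--Schwarz inequality. Thus
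\begin{equation}\label{eq:AB}
\lang\br'\cdot A\br'\rang_t=\sum_{x=1}^nB_{xx}\lang p_x^2\rang_t+o(n).
\end{equation}

First take $A_1=\diag(g_1,\dots,g_n)$ and $B_1=\diag(g_0,\dots,g_n)$. Then $(K_1f)_x=(g_x-g_{x-1})f_{x-1}$, so $\|K_1\|\le C/n$. For this pair, \eqref{eq:AB} is \eqref{eq:le1}.

Next take $A_2=-\nabla^\star B_1\nabla$ and $B_2=-\nabla A_1\nabla^\star$. Then
\[
K_2=-\nabla^\star(\nabla A_1-B_1\nabla)\nabla^\star=-\nabla^\star K_1^{\mathsf T}\nabla^\star,
\]
so again $\|K_2\|\le C/n$. The two quadratic forms are
\[
\br\cdot A_2\br=\sum_{x=0}^ng_x(r_{x+1}-r_x)^2,\qquad \bp\cdot B_2\bp=\sum_{x=1}^ng_x(p_x-p_{x-1})^2.
\]
Hence \eqref{eq:AB} reads
\begin{multline*}
\sum_{x=1}^n(g_{x-1}+g_x)\lang(r_x')^2\rang_t-2\sum_{x=1}^ng_x\lang r_x'r_{x+1}'\rang_t\\
=\sum_{x=1}^{n-1}(g_x+g_{x+1})\lang p_x^2\rang_t+g_n\lang p_n^2\rang_t+o(n).
\end{multline*}
Replacing $g_{x\pm1}$ by $g_x$ costs $O(1)$, by \eqref{eq:bounds}. Using \eqref{eq:le1}, we are left with
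\[
2\sum_{x=1}^ng_x\lang r_x'r_{x+1}'\rang_t=g_n\lang p_n^2\rang_t+o(n).
\]
The right side is $o(n)$ by Lemma \ref{lem:FD}. This proves \eqref{eq:le2}, and completes the proofs of Theorems \ref{th:le}, \ref{th:e} and \ref{th:T}.\qed

\appendix
\section{The discrete sine and cosine bases}

The vectors
\[
\phi_j(x)=\sqrt{\frac2{n+1}}\,\sin\frac{\pi jx}{n+1},\qquad
\psi_j(x)=\sqrt{\frac{2-\delta_{j,0}}{n+1}}\,\cos\frac{\pi j(2x+1)}{2(n+1)},
\]
with $1\le j,x\le n$ and $0\le j,x\le n$ respectively, form orthonormal bases of $\R^n$ and $\R^{n+1}$. Let $\ka_j=2\sin\frac{\pi j}{2(n+1)}$, so that $j/n\le\ka_j\le2$. The addition formulas give
\begin{equation}\label{eq:modes}
\nabla^\star\psi_0=0,\qquad\nabla^\star\psi_j=-\ka_j\phi_j,\qquad\nabla\phi_j=\ka_j\psi_j\qquad(1\le j\le n),
\end{equation}
and
\begin{equation}\label{eq:endpoint}
\ka_j^2=2-2\cos\frac{\pi j}{n+1},\qquad \psi_j(n)^2=\frac{2-\delta_{j,0}}{2(n+1)}\Big(1+\cos\frac{\pi j}{n+1}\Big).
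\end{equation}

\begin{thebibliography}{KLOS23}

\bibitem[Ber07]{Ber} C. Bernardin, \emph{Hydrodynamics for a system of harmonic oscillators perturbed by a conservative noise}, Stochastic Process. Appl. \textbf{117} (2007), 487--513.

\bibitem[BO05]{BO} C. Bernardin and S. Olla, \emph{Fourier's law for a microscopic model of heat conduction}, J. Stat. Phys. \textbf{121} (2005), 271--289.

\bibitem[KLO23a]{KLO1} T. Komorowski, J. L. Lebowitz and S. Olla, \emph{Heat flow in a periodically forced, thermostatted chain}, Comm. Math. Phys. \textbf{400} (2023), 2181--2225.

\bibitem[KLO23b]{KLO2} T. Komorowski, J. L. Lebowitz and S. Olla, \emph{Heat flow in a periodically forced, thermostatted chain II}, J. Stat. Phys. \textbf{190} (2023); arXiv:2209.12923.

\bibitem[KLOS23]{KLOS} T. Komorowski, J. L. Lebowitz, S. Olla and M. Simon, \emph{On the conversion of work into heat: microscopic models and macroscopic equations}, Ensaios Mat. \textbf{38} (2023), 325--341.

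\bibitem[KOS18]{KOS18} T. Komorowski, S. Olla and M. Simon, \emph{Macroscopic evolution of mechanical and thermal energy in a harmonic chain with random flip of velocities}, Kinet. Relat. Models \textbf{11} (2018); arXiv:1609.02413.

\bibitem[KOS21]{KOS21} T. Komorowski, S. Olla and M. Simon, \emph{Hydrodynamic limit for a chain with thermal and mechanical boundary forces}, Electron. J. Probab. \textbf{26} (2021); arXiv:2004.08623.

\bibitem[KOS24]{KOS} T. Komorowski, S. Olla and M. Simon, \emph{Heat flow in a periodically forced, unpinned thermostatted chain}, arXiv:2406.11408.

\bibitem[KOS26]{KOS26} T. Komorowski, S. Olla and M. Simon, \emph{The hydrodynamic limit for the energy transport in a stochastically perturbed harmonic chain of oscillators}, arXiv:2609.11229.

\bibitem[Sim13]{Sim} M. Simon, \emph{Hydrodynamic limit for the velocity-flip model}, Stochastic Process. Appl. \textbf{123} (2013); arXiv:1206.2227.

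\end{thebibliography}

\end{document}
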